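\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Strata of real simple caustics]{Homotopy types of the strata of caustics of real simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy types of all multisingularity strata of the caustics of real simple function singularities. Namely, we \\
1) prove that every connected stratum is contractible or homotopy equivalent to a circle (as was known for $A_\mu$, $D_\mu$ and $E_6$), and that the circles are exactly the strata encircling a critical point of type $D_4^-$; \\
2) list the non-contractible strata for $E_7$ and $E_8$, which number 9 and 17 respectively; for open strata this gives a conjecture of V.~Vassiliev; \\
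3) prove, for all simple singularities, that every connected stratum becomes contractible once the order of the values at real critical points is also prescribed.
\end{abstract}

\maketitle

\section{Introduction}

The base of a versal deformation of a real function singularity is stratified by the types of real critical points of the perturbed functions. The open strata are the components of the complement of the caustic. The other strata make up the caustic itself: its smooth pieces, cuspidal edges, self-intersections, and so on. Their topology underlies the coexistence conditions for singularities of Lagrangian maps.

V.D.~Sedykh described these strata for the singularities $A_\mu$, $D_\mu$ \cite{S15} and $E_6$ \cite{S18}, \cite{S21}, \cite{S23}: each of them is contractible or homotopy equivalent to a circle. For $E_7$ and $E_8$, V.A.~Vassiliev \cite{V} showed that there are 10 and 15 open strata, and that those having only real critical points are contractible. He found non-trivial 1-cycles in 5 and 7 of the others, and conjectured that the complement of the caustic has no further homology in positive dimensions. For related enumeration problems see \cite{Ch}, \cite{En}, and for parabolic singularities see \cite{VJ}.

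Here we treat the strata of all codimensions, and also their subdivision by the real Maxwell set. In \S\ref{order} we introduce a partial order on the set of real and non-real critical points. In \S\ref{level} we prove a contractibility theorem for functions with no non-real critical point between two real ones. In \S\ref{locked} we show that a non-real point can get between real ones only because of a singularity $D^-_{2k}$. The open strata for $E_7$ and $E_8$ are studied in \S\ref{open}, and all other strata are reduced to open ones in \S\ref{all}.

\subsection{Main definitions}

Let $f$ be one of the polynomials
\begin{gather*}
A_\mu:\ x^{\mu+1}-y^2,\qquad D_{2k}^\pm:\ x^2y\pm y^{2k-1},\qquad \pm D_{2k+1}:\ \pm(x^2y+y^{2k}),\\
\pm E_6:\ x^3\pm y^4,\qquad E_7:\ x^3+xy^3,\qquad E_8:\ x^3+y^5 .
\end{gather*}
The sets studied below are not affected by the sign of $f$ or by a non-degenerate quadratic summand, so this list covers all real simple singularities. Let $f_\lambda$, $\lambda\in\R^\mu$, be the standard miniversal deformation of $f$ by monomials of lower weighted degree, see \cite{AVG}. For $D_\mu$ it has the form $\pm x^2y+ax+Q(y)$, and for $E_\mu$ the form $x^3+p(y)x+q(y)$. All our strata are invariant under the weighted scaling, so we work in the whole of $\R^\mu$.

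\begin{definition}\rm
A {\em stratum} is a connected component of the set of $\lambda\in\R^\mu$ for which the real critical points of $f_\lambda$ have a given collection of types. A {\em fine stratum} is defined in the same way, except that the order of the values of $f_\lambda$ at these points, including all equalities, is also given. No conditions are imposed on non-real critical points. A stratum is {\em totally real} if its functions have no such points.
\end{definition}

The {\em passport} $(m_-,m_0,m_+)$ of a function lists the numbers of its Morse minima, saddlepoints and maxima. The {\em index} of a real critical point is the index of the gradient field. For simple singularities it equals $1$ for the extrema $\pm(x^{2k}+y^2)$, equals $0$ for $A_{2k}$, $D_{2k}^+$, $\pm E_6$, $E_8$, equals $-2$ for $D_{2k}^-$, and equals $-1$ otherwise.

Suppose that $f_\lambda$ has a point of type $D_4^-$. Perturb this point as
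$$y^3-3x^2y+\varepsilon(x\sin\theta+y\cos\theta),\qquad \theta\in[0,2\pi],$$
keeping the types of all other critical points. We get the {\em standard loop} of \cite[\S4.1]{V}. Along it, the point splits into two non-real points and two saddlepoints, and the loop transposes the saddlepoints. We say that the stratum containing this loop {\em encircles} the stratum of $\lambda$. The {\em winding number}, that is, the degree of the discriminant of the configuration of saddlepoints in $\R^2=\C$, equals $\pm1$ on a standard loop.

\subsection{Known results}

We rely on the following theorem. For $E_7$ and $E_8$, the proof of its second part in \cite{V} uses a computer.

\begin{theorem}\label{known}
1. {\rm (Sedykh \cite{S15}, \cite{S23}; see \cite[Theorem 1]{V}.)} Each open stratum for $A_\mu$, $D_\mu$ or $E_6$ is contractible or homotopy equivalent to a circle.

2. {\rm (Vassiliev \cite[Theorem 3]{V}.)} Different open strata of any simple singularity have different passports.
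\end{theorem}

\subsection{Homotopy types of strata}

\begin{theorem}\label{main}
Let $\Sigma$ be a stratum, of any codimension, of a real simple singularity. If $\Sigma$ encircles a stratum with a point of type $D_4^-$, then the standard loop is a homotopy equivalence $S^1\to\Sigma$. Otherwise $\Sigma$ is contractible.
\end{theorem}

\begin{theorem}\label{count}
The singularities $E_7$ and $E_8$ have respectively 9 and 17 non-contractible strata, distributed as in Table \ref{tab}.
\end{theorem}

\begin{table}[ht]
\caption{Numbers of strata homotopy equivalent to a circle}\label{tab}
\begin{tabular}{|l|c|c|c|c|}
\hline
Non-Morse real points & none & one $A_2$ & one $A_3$ & any other collection\\
\hline
$E_7$ & 5 & 4 & 0 & 0\\
$E_8$ & 7 & 8 & 2 & 0\\
\hline
\end{tabular}
\end{table}

In particular, the complement of the caustic is homotopy equivalent to a disjoint union of 5 points and 5 circles for $E_7$, and of 8 points and 7 circles for $E_8$. This implies Conjecture 1 of \cite{V}. The contractible strata of positive codimension are not counted in this paper.

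\begin{theorem}\label{fine}
All fine strata of all real simple singularities are contractible. In particular, so are the components of the set of perturbations whose real critical points are Morse and have pairwise different values.
\end{theorem}

The last theorem appears to be new also for $D_\mu$ and $E_6$. Theorem \ref{main} does not extend to parabolic singularities: by \cite[\S5]{V}, some open strata of $J_{10}^3$ and $P_8^2$ have non-trivial second homology.

\section{Moving the critical values}\label{order}

We use three standard facts, see \cite{AVG}, \cite{Lo0}.

\smallskip
(P) A neighborhood of any $\lambda\in\C^\mu$ is the product of the local bases of miniversal deformations of all critical points of $f_\lambda$. This decomposition respects critical points, critical values and, for real $\lambda$, the complex conjugation.

(LL) The Lyashko--Looijenga map, sending $\lambda\in\C^\mu$ to the collection of critical values of $f_\lambda$, is proper and has finite fibers. In each factor of (P), the only perturbations with a single critical value are those by constants.

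(O) The isotopy type of a non-singular real curve $f_\lambda=t$ is locally constant in $(\lambda,t)$. If $t$ is greater than the values at all real critical points, or less than all of them, then this curve has no ovals. (Otherwise, by scaling, a curve $f=\pm1$ would have an oval, whereas $f$ has no extrema.)
\smallskip

The method of lifting motions of critical values goes back to \cite{Lo0}; see also \cite{Be}. The order defined next extends the oriented Coxeter--Dynkin graph, which is used in \cite[\S3]{V} for totally real Morse functions.

Consider the critical points of $f_\lambda$ whose values lie on one horizontal line in $\C$. A thin strip above this line contains no critical values, so the homology groups of the fibers of $f_\lambda(x,y)+\zeta^2$ over this strip are canonically identified. Let $\Lambda_z$ be the lattice of cycles vanishing at the critical point $z$ when its value is approached from the strip. Draw an arrow $z\to z'$ if $f_\lambda(z')-f_\lambda(z)>0$ and $\Lambda_z$ is not orthogonal to $\Lambda_{z'}$. Let $\prec$ be the partial order generated by the arrows on all horizontal lines. As usual, $z'$ {\em covers} $z$ if $z\prec z'$ and nothing lies between them.

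A path in $\C^\mu$ is {\em horizontal} if along it the critical points neither split nor merge, and the imaginary parts of their values are constant. Along such a path the lattices vary continuously. Different points with equal values have orthogonal lattices, so horizontal paths preserve the order.

A real function $\rho$ on the set of critical points is {\em monotone} if $z\prec z'$ implies $\rho(z)\le\rho(z')$. It {\em contracts} the classes of the equivalence relation generated by the pairs $z\prec z'$ with $\rho(z)=\rho(z')$. It is {\em strict} if there are no such pairs. Any connected convex subset of our ordered set can be made the only class with more than one element.

\begin{lemma}\label{lift}
For any monotone $\rho$ there is a unique path $\lambda(t)$, $t\in[0,1]$, starting at $\lambda$ and horizontal for $t<1$, along which the value at $z$ equals
$$f_\lambda(z)+t\,(\rho(z)-\re f_\lambda(z)).$$
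The critical points at its endpoint $\lambda^\rho$ correspond to the classes contracted by $\rho$. If $\lambda$ depends continuously on a parameter and $\rho$ is continuous on the total set of critical points, then the path depends continuously on this parameter.
\end{lemma}

\begin{proof}
By (P) and (LL), the path exists and is unique until some critical points merge, and it has a limit at that moment $t_0$. The lattices of the points merging into one point span its Milnor lattice. This is an irreducible root lattice, so these points are connected by arrows. Conversely, if the values at the ends of an arrow tend to each other, then these ends merge, since otherwise their lattices would be orthogonal. These values stay different for $t<1$. Hence the path reaches $t=1$, and $\lambda^\rho$ is as stated.

To prove continuity, cover the path by finitely many neighborhoods as in (P). For close data $(\lambda',\rho')$, the critical values of $\lambda'(t)$ in each factor are close to those of $\lambda(t)$. By (LL), $\lambda'(t)$ then cannot leave a small neighborhood of $\lambda(t)$.
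\end{proof}

Thus $z\prec z'$ if and only if the difference of their values is real and stays positive along all horizontal paths. In particular, for real $\lambda$ the order is invariant under conjugation. For real $\lambda$ we will use conjugation invariant functions $\rho$, obtained by averaging; then the whole path is real.

For $\lambda'$ close to $\lambda$, let $\pi$ send each critical point of $f_{\lambda'}$ to the nearby critical point of $f_\lambda$. We call the fibers of $\pi$ {\em clusters}.

\begin{lemma}\label{semi}
Let $\lambda'$ be sufficiently close to $\lambda$.

(a) If $z\prec z'$ at $\lambda'$, then $\pi z\preceq\pi z'$. The order within a cluster is the one defined by the corresponding factor in {\rm (P)}.

(b) If $\lambda$ and $\lambda'$ lie in the same stratum, then any covering relation between two real points at $\lambda$ holds also at $\lambda'$.
\end{lemma}

\begin{proof}
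(a) If $\pi z\not\preceq\pi z'$, then some horizontal path from $\lambda$ puts the value at $\pi z$ to the right of that at $\pi z'$. Translating whole clusters by the same amounts, we get such a path from $\lambda'$ for $z$ and $z'$, which is impossible. So a chain of arrows between two points of a cluster stays in this cluster, where the intersection indices can be computed locally.

(b) Contract the pair at $\lambda$, and follow this path from $\lambda'$ in the same way almost to its end. The two points then form a whole cluster, so they are joined by an arrow. By (a), nothing lies between them.
\end{proof}

A monotone function $\rho$ at $\lambda$ extends to nearby points $\lambda'$ of the same stratum: take $\rho(\pi z)$ for real $z$, and $\rho(\pi z)+\re f_{\lambda'}(z)-\re f_\lambda(\pi z)$ for non-real $z$. By Lemma \ref{semi}(a), this extension is monotone and has no new equalities between comparable points. All conditions imposed on $\rho$ below are convex. So, by a partition of unity, we can choose $\rho$ continuously whenever we can choose it at each point.

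\begin{lemma}[cf. {\cite[Proposition 1]{V}}]\label{totreal}
Every totally real stratum is contractible.
\end{lemma}

\begin{proof}
Consider a connected covering of the stratum on which the critical points are numbered. All paths in it are horizontal, so the order is constant. The critical values define a local homeomorphism of this covering to the convex cone of strict monotone functions. Lemma \ref{lift} gives a section, so this map is a homeomorphism. The deck group is finite and acts on the cone freely and linearly, hence is trivial.
\end{proof}

\section{Functions with one real critical level}\label{level}

A {\em level stratum} is a connected component of the set of $\lambda$ for which the real critical points have given types and all have value $0$.

\begin{proposition}\label{onelevel}
Every level stratum is contractible.
\end{proposition}

We will compare a level stratum with a stratum of the real discriminant. The next lemma is essentially due to Looijenga \cite{Lo}. We need it with non-real singular points left unrestricted, so we derive it from his description of the real structure.

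\begin{lemma}\label{looi}
Let $F$ be a connected component of the set of $\lambda\in\R^\mu$ for which the real singular points of the curve $f_\lambda=0$ have given types. Then $F$ is contractible.
\end{lemma}

\begin{proof}
Let $\Phi$ be the root system of $f$, $W$ its Weyl group, and $\mathfrak h$ the complexified span of $\Phi$. The description we use is the following. There is a homeomorphism $\C^\mu\cong\mathfrak h/W$ under which the singular points of the curve $f_\lambda=0$, $\lambda=[v]$, correspond to the irreducible components of $\Phi_v=\{\alpha\in\Phi:(\alpha,v)=0\}$. The point $[v]$ is real if and only if $u\bar v=v$ for some $u$ from a fixed coset of order at most two in $\operatorname{Aut}\Phi/W$. The conjugation then permutes the singular points as $u$ permutes the components.

Take $[v]\in F$. Multiplying $u$ by an element of the stabilizer of $v$ in $W$, we make it preserve a base of $\Phi_v$; then $u^2=1$. Let $\Psi$ be the union of the $u$-invariant components of $\Phi_v$, and put
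$$H=\{v'\in\mathfrak h:\ (\Psi,v')=0,\ u\bar v'=v'\}.$$
Call a root $\alpha\notin\Psi$ {\em special} if $u\alpha\equiv\pm\alpha$ modulo the span of $\Psi$. Such a root vanishes on a real hyperplane of $H$. For $v'\in H$ let $\Psi'\supset\Psi$ be the union of the invariant components of $\Phi_{v'}$. We claim that $\Psi'\ne\Psi$ if and only if $\Phi_{v'}$ contains a special root.

If $\alpha\in\Phi_{v'}$ is special, then the roots in the span of $\Psi$ and $\alpha$ form an invariant system of rank $\operatorname{rk}\Psi+1$. It has no room for two transposed components, so $\alpha\in\Psi'$.

Conversely, let $\alpha\in\Psi'\setminus\Psi$. If $(\alpha,u\alpha)\ne0$, then $u\alpha=\pm\alpha$ or one of $\alpha\pm u\alpha$ is a root. In the latter case this root is special, unless it lies in $\Psi$, and then $\alpha$ is special. Now let $(\alpha,u\alpha)=0$. Since $\alpha$ and $u\alpha$ lie in one irreducible component, it contains a root $\gamma$ with $a=(\gamma,\alpha)=\pm1$ and $b=(\gamma,u\alpha)=\pm1$. The form $(\xi,u\xi)$ takes one value on the pair of roots $\gamma,\ \gamma-a\alpha-b\,u\alpha$, and a value smaller by $2ab$ on the pair $\gamma-a\alpha,\ \gamma-b\,u\alpha$. Take a pair on which it is non-zero. If both its roots lie in $\Psi$, then $\alpha$ is special. Otherwise the previous case applies to one of them. The claim is proved.

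Let $K\ni v$ be the convex open cone cut out of $H$ by the special hyperplanes. By the claim, $K$ is mapped properly into $F$. This map is open, because it provides all local deformations of the non-real singular points. So it is onto. Suppose that $v',wv'\in K$, where $w\in W$ and $\Phi_{v'}=\Psi$. Then $w$ preserves $\Psi$, and $wuw^{-1}u$ fixes $wv'$, hence lies in the Weyl group of $\Psi$. Therefore $w$ preserves $H$ and $K$. Let $G$ be the stabilizer of $K$ in $W$. The open map $K/G\to F$ is thus injective over a dense subset, and so is a homeomorphism. Finally, $K/G$ contracts linearly to the image of a $G$-fixed point.
\end{proof}

\begin{lemma}\label{empty}
For any simple singularity of index $0$, the set of perturbations without real critical points is non-empty and contractible.
\end{lemma}

\begin{proof}
For $A_{2k}$ it is convex. In the other cases we deform any compact subset of it into a non-empty convex subset.

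For $D_{2k}^+$, the condition means that $x^2+Q'(y)$ has no zeros on the curve $2xy+a=0$. It is then positive there, since each component of the curve contains points with large $|y|$. This is preserved by adding $ty$, $t\ge0$. For large $t$ we arrive in the convex set $\{Q'>0\}$.

For $E_6$ and $E_8$, the condition means that $3q'^2+pp'^2$ has no zeros on $\{p\le0\}$. It is then positive there, since it is non-negative at the roots of $p$ and positive for large $|y|$. This is preserved by replacing $p$ with $p+t$, $t\geq 0$. Choose $r$ so that $3q'^2>|p|p'^2$ for $|y|\ge r$, and choose $t>\max_{|y|\le r}|p|$. The homotopy $sp+t$, with $s$ going from $1$ to $0$, keeps the condition and ends in the affine space of functions $x^3+tx+q(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onelevel}]
Let $F$ be the set from Lemma \ref{looi} that contains our level stratum. Let $X\subset F$ consist of the functions with no real critical points off the zero level. Let $E\supset X$ consist of the functions in $F$ for which all such points have index $0$. It is enough to prove that $X$ is contractible.

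By (P), near any of its points $E$ is the product of a ball and of cones, one for each real critical point off the zero level. In this product, $X$ is the product of the ball and of the sets from Lemma \ref{empty}. So $E$ has a basis of open sets $U$ such that both $U$ and $U\cap X$ are contractible. By McCord's local criterion \cite[Theorem 6]{Mc}, the inclusion $X\to E$ is a weak homotopy equivalence.

Choose a continuous function $\varepsilon>0$ on $F$ that is less than the absolute values of $f_\lambda$ at all real critical points off the zero level. Put
$$\rho(z)=\max\bigl(-\varepsilon,\ \min(\re f_\lambda(z),\varepsilon)\bigr).$$
The paths of Lemma \ref{lift} stay in $F$. Those starting in $X$ stay in $X$ for $t<1$. We claim that $\lambda^\rho\in E$ for all $\lambda\in F$.

The real critical points of $f_{\lambda^\rho}$ have values $0,\pm\varepsilon$. Two numbers are constant on $F$: the sum of the indices of the real critical points with positive values, and the number of ovals on a small positive level. Both vanish on $X$, the second by (O). So $f_{\lambda^\rho}$ has no ovals just below the level $\varepsilon$, and by (O) it has none above this level. Hence there are no extrema on this level. The indices of its critical points are therefore non-positive with zero sum, so all of them are zero. The level $-\varepsilon$ is treated in the same way.

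Thus the weak equivalence $X\to E$ is homotopic to a map that factors through the contractible space $F$. Hence the manifold $X$ is contractible.
\end{proof}

Call a real function $f_\lambda$ {\em free} if none of its non-real critical points lies between two real ones. By Lemma \ref{semi}(a), the free functions of a stratum $\Sigma$ form an open subset $\Sigma^0$. The restriction of $\prec$ to real points will be called the {\em real order}. By Lemma \ref{semi}, it is locally constant on $\Sigma^0$.

\begin{proposition}\label{free}
Every component $V$ of $\Sigma^0$ is contractible. Moreover, there are a level stratum $X$, and a totally real stratum of each of its real critical points, such that $V$ contains all corresponding small perturbations of the functions from $X$. In particular, these data determine $V$.
\end{proposition}

\begin{proof}
On $V$ the set of real points is convex in the order. So there is a continuous monotone $\rho$ that vanishes on real points and is strict on all comparable pairs involving a non-real point. All points $\lambda^\rho$, $\lambda\in V$, lie in one level stratum $X$.

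In a thin tubular neighborhood of $X$, consider the perturbations that split the real critical points into real points only, with the types prescribed by $\Sigma$. By (P) they form a fiber bundle $Y$ over $X$, whose fiber is a disjoint union of products of totally real strata. By Lemma \ref{totreal} and Proposition \ref{onelevel}, the components of $Y$ are contractible. By Lemma \ref{semi}(a), all functions in $Y$ are free. Lemma \ref{lift} deforms any compact connected subset of $V$, within $V$, into a component of $Y$, and this component lies in $V$.
\end{proof}

\section{Locked saddlepoints}\label{locked}

Let $S$ be an open stratum, and put $L=S\setminus S^0$. Two real critical points $\delta\prec\delta'$ form a {\em locked pair} if there are critical points between them and all these points are non-real.

\begin{lemma}\label{lock}
(a) For any $\lambda\in\R^\mu$, a non-real critical point can neither cover a Morse minimum nor be covered by a Morse maximum.

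Now let $\lambda\in S$.

(b) If one real point covers another, then its Morse index is greater by one.

(c) A locked pair consists of two saddlepoints. Contracting the interval $[\delta,\delta']$ gives a point of type $D_{2k}^-$.

(d) If a non-real point lies between real points $\delta$ and $\delta'$, then $[\delta,\delta']$ contains a locked pair.
\end{lemma}

\begin{proof}
(a) Let $w$ cover a minimum $\delta$. Contracting $\{\delta,w,\bar w\}$ gives a real point of index 1. Shortly before the end of the contraction we therefore have a local function $P(x)+y^2$ with a single real critical point, a minimum with some value $c$. All its other critical points have one real value $c'>c$. The set $P^{-1}[c,c']\subset\C$ is connected, because $[c,c']$ contains all critical values of $P$. But its intersection with $\R$ is open and closed in it, and does not contain $w$. This is a contradiction. Maxima are treated in the same way.

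(b) The pair contracts to a real point of type $A_2$.

(c) The contraction gives a simple singularity having a perturbation whose only real critical points are $\delta$ and $\delta'$, with the greater value at $\delta'$. By (a), $\delta$ is not a minimum and $\delta'$ is not a maximum. If $\delta'$ is a minimum, then the index of this singularity is 2 or 0. The first is impossible. The second contradicts (O), since the levels above $\delta'$ contain an oval. Similarly, $\delta$ is not a maximum. So both are saddlepoints, and the index is $-2$.

(d) Let $w$ be the non-real point. We may assume that $\delta$ is maximal among the real points below $w$, and $\delta'$ is minimal among those above $w$. By (a), $\delta$ is not a minimum and $\delta'$ is not a maximum. If $[\delta,\delta']$ contains no locked pair, then $\delta$ and $\delta'$ are joined by a chain of real points, each covering the previous one. This contradicts (b).
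\end{proof}

So $L$ is the set of functions with a locked pair. Along the real order the Morse index increases strictly, except at locked pairs.

In particular, on a component $V$ of $S^0$ there is a strict monotone function $\rho$ that is zero on saddlepoints, negative on minima and positive on maxima. The zero set of $f_{\lambda^\rho}$ is a nodal curve, which we call the {\em divide} of $V$. Up to an isotopy respecting its ends at infinity, it depends only on $V$. Each bounded region of its complement contains exactly one extremum.

A triple point $y(y^2-3x^2)=0$ has three {\em resolutions}: the curve $y(y^2-3x^2+c)=0$, $c>0$, which has two nodes, and its rotations by $\pm2\pi/3$. In each resolution one of the three negative sectors has two corners and the other two have one corner each. This sector is different for the three resolutions. The same is true for positive sectors.

\begin{lemma}\label{d4}
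In the open stratum of $D_4^-$ with passport $(0,2,0)$, a function is non-free if and only if its non-real critical points have a real value. The free functions form three components, whose divides are the three resolutions.
\end{lemma}

\begin{proof}
A cubic curve with two conjugate singular points contains the real line through them. So, up to translations, constants and rotations by $\pm 2\pi/3$, the functions whose non-real critical points have a real value are $y(y^2-3x^2+by-c)$, $c>0$. They form three disjoint connected hypersurfaces, and the order is constant on each of them. By symmetry, either all these functions are free or none is. The first case is excluded by Proposition \ref{free}, since the standard loop is not contractible.

The standard loop crosses each hypersurface once, so their complement has at most three components. The three resolutions are non-isotopic divides, so it has exactly three.
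\end{proof}

\section{Open strata for $E_7$ and $E_8$}\label{open}

In this section $f$ is of type $E_7$ or $E_8$. The involution $f_\lambda\mapsto-f_\lambda(-x,y)$ for $E_7$, or $f_\lambda\mapsto-f_\lambda(-x,-y)$ for $E_8$, exchanges minima and maxima.

\subsection{Strata with a triple point}

Let $T$ be a stratum whose functions have one point of type $D_4^-$, all other real critical points being Morse. Counting indices, we get $m_-+m_+-m_0=1$ for $E_7$ and $m_-+m_+-m_0=2$ for $E_8$. So either $m_0=1$ and $T$ is totally real, or $m_0=0$ and there is one pair of non-real points. This leaves 5 passports for $E_7$ and 7 for $E_8$. All of them are realized in \cite[\S4.2]{V}.

\begin{lemma}\label{triple}
For each of these passports there is only one stratum $T$, and it is contractible. It contains a function that vanishes at the triple point and at the saddlepoint (if any), is negative at the minima and is positive at the maxima. Unless the passport is $(1,0,1)$, either the three negative or the three positive sectors at the triple point lie in three different regions of the complement of its zero set.
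\end{lemma}

\begin{proof}
{\em The case $m_0=1$.} The contractibility follows from Lemma \ref{totreal}. Split the triple point into a minimum and three saddlepoints. This shows that $T$ is obtained from a totally real open stratum by contracting a minimum together with three saddlepoints above it. Each such quadruple gives a single stratum.

In a totally real open stratum, a saddlepoint is comparable with an extremum if and only if it is a corner of the region of this extremum in the divide \cite{AC}, \cite{GZ}. We encode the divide by the graph whose vertices are the negative regions and whose edges are the nodes. Unbounded regions are denoted by $R,R'$.

For the passports $(3,4,0)$ and $(4,4,0)$, the Coxeter--Dynkin graph is the tree $E_7$ or $E_8$, see \cite[\S3]{V}. Its branch vertex is a minimum, since a saddlepoint has only two negative sectors. This gives the first graph in each of the following rows, where graphs are written as lists of edges:
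$$
\begin{array}{ll}
E_7: & \{RM,MA,MB,BR'\}\to\{RA,RB,AB,BR'\}\to\{RA,RA,RR',AR'\},\\[3pt]
E_8: & \{RM,MA,MB,BC\}\to\{RA,RB,AB,BC\}\\
 & \qquad\qquad\to\{RA,RA,RC,AC\}\to\{RR,RC,RC,RC\}.
\end{array}
$$
Each arrow contracts a trivalent bounded vertex and then splits the triple point into a maximum and three saddlepoints; this replaces a star by a triangle. By Theorem \ref{known}(2), we have listed all totally real open strata with a minimum.

Each graph has exactly one bounded vertex of valency at least three, and its valency is three. So $T$ is unique. Raising the value at this minimum to zero gives the required function. In the first two graphs of each row, the three neighbors of this vertex are different. The remaining strata $T$ are obtained from these by the involution.

{\em The case $m_0=0$.} By (O), the values at minima are less than the value at the triple point, and those at maxima are greater. Subtracting a constant gives the required function. If two negative sectors lie in one region, then this region and the triple point enclose a maximum. So the negative sectors lie in different regions if $m_+=0$, and similarly the positive ones do if $m_-=0$.

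By these inequalities and Lemma \ref{lock}(a), all functions in $T$ are free, so Proposition \ref{free} applies. By (O), the functions of the level stratum $X$ have no extrema. So all extrema merge with the triple point into one point of corank 2, with Milnor number $\mu-2$ and the same index as $f$. Its type is $\pm D_5$ for $E_7$, and $\pm E_6$ or $D_6^+$ for $E_8$.

Each of these five singularities has exactly one totally real stratum consisting of a triple point and Morse points, and the five passports are different. Indeed, for $D_5$ and $D_6^+$ this stratum is the convex set of functions $x^2y+Q(y)$ with $Q'(0)=Q''(0)=0>Q'''(0)$. For $+E_6$ we argue as in the first case: its two totally real open strata have graphs $\{RM,MA,MB\}$ and $\{RA,RB,AB\}$, see \cite[\S2.5]{V}.

It remains to see that each of the five types gives only one level stratum. By a translation and a substitution $x\mapsto x+cy$, the functions with such a point reduce to the following families. The last column is the condition that there are no other real critical points.
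$$
\begin{array}{lll}
\pm D_5: & x^3+xy^3+ax^2y+by^4,\ \ a\ne0,\ \pm b>0; & (5a+12b)^2<288ab;\\
\pm E_6: & x^3+y^5+exy^3+by^4,\ \ \pm b>0; & e^3(80b+3e^3)<0;\\
D_6^+: & x^3+y^5+ax^2y+exy^3,\ \ e^2<4a; & 9e^2<20a.
\end{array}
$$
In the first row, the other critical points correspond to the roots $s=x/y$ of $9s^2+(5a+12b)s+8ab$. In the second they correspond to the roots $y$ of $(5y+4b)^2+3e^3y$, and in the third to the roots $s=x/y^2$ of $as^2+3es+5$. All five parameter sets are connected.
\end{proof}

\begin{lemma}\label{three}
The three resolutions of the triple point of the function from Lemma \ref{triple} lie in three different components of $S^0$, where $S$ is the open stratum encircling $T$.
\end{lemma}

\begin{proof}
By Lemmas \ref{semi}(a) and \ref{d4}, the resolutions are free: if $m_0=1$ their non-real critical values are not real, and if $m_0=0$ their only two saddlepoints are not locked.

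The function $f_\lambda$ is cubic in $x$, so two minima never have the same coordinate $y$, and neither do two maxima. Thus the extrema are numbered consistently over all of $S$. Unbounded regions of a divide are identified by their ends. So the number of corners of each individual region is an invariant of the components of $S^0$. By Lemma \ref{triple}, it separates the three resolutions unless the passport of $T$ is $(1,0,1)$.

In that case we can use the perturbation $y(x^2+y^4-\varepsilon y^2)$ of $D_6^+$. Its zero set is a line passing through the node of a figure eight and separating its loops. One resolution is a line crossing an oval. The other two are lines with a positive and a negative curl, in the two possible orders. These three divides are not isotopic.
\end{proof}

\subsection{The homotopy type}

\begin{proposition}\label{opentype}
An open stratum $S$ of $E_7$ or $E_8$ is homotopy equivalent to a circle if its functions have two or three saddlepoints, and is contractible otherwise.
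\end{proposition}

\begin{proof}
A function with $m_0$ saddlepoints has $4-m_0$ pairs of non-real critical points, counted with multiplicities. If $m_0\notin\{2,3\}$, then $L$ is empty by Lemma \ref{lock}, and Proposition \ref{free} applies.

Let $m_0\in\{2,3\}$. Each function in $L$ has only one locked pair. For $m_0=2$ this is clear. For $m_0=3$, two locked pairs would allow us to contract the three saddlepoints and the non-real pair to a point of index $-3$. The locked pair is locally constant on $L$; for $m_0=3$ this holds because all paths in $L$ are horizontal.

Let $T$ be the stratum of Lemma \ref{triple} encircled by $S$. Let $T'$ be the set of functions with a point of type $D_6^-$, whose other real critical points are Morse and have the same passport as in $T$. It is empty if $m_0=3$. Let $N$ and $N'$ be the intersections of $S$ with thin compatible tubular neighborhoods of $T$ and $T'$.

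{\em Step 1: every compact subset of $S$ can be deformed in $S$ into $S^0\cup N\cup N'$.} At a point of $L$, take a monotone function contracting only the locked interval. Extend it to a neighborhood as in \S\ref{order}, but keep it constant on the preimage of this interval under $\pi$. On $S^0$ take $\re f_\lambda$. Glue these functions into $\rho$ by a partition of unity. For $t<1$ the deformation of Lemma \ref{lift} preserves both $S^0$ and $L$. By Lemmas \ref{semi}(a) and \ref{lock}(c), $\lambda^\rho\in T\cup T'$ for all $\lambda\in L$. So it suffices to stop at a value of $t$ close to $1$.

{\em Step 2: the space $S^0\cup N$.} Since $T$ is contractible, $N$ is the product of $T$ and the stratum of Lemma \ref{d4}. So it is homotopy equivalent to the standard loop. A function in $N$ is free if and only if its $D_4^-$ factor is free. For $m_0=2$ this follows from Lemma \ref{semi}(a). For $m_0=3$ it follows from Lemma \ref{d4}, because the only non-real pair belongs to this factor.

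So $N\cap S^0$ has three contractible components. By Lemma \ref{three} they lie in different components of $S^0$, and these are contractible too. Hence $S^0\cup N$ is homotopy equivalent to the disjoint union of the standard loop and a set of points.

{\em Step 3: adding $N'$ does not change the homotopy type.} Denote by $S_*,T_*,N_*$ the analogous objects for the singularity $D_6^-$ and the passport $(0,2,0)$. The pair $(N',\,N'\cap(S^0\cup N))$ is fibered over $T'$ with fiber $(S_*,\,S_*^0\cup N_*)$. So it suffices to show that $S_*^0\cup N_*\to S_*$ is a homotopy equivalence.

By Theorem \ref{known}, and since the winding number of the standard loop is $\pm1$, this loop is a homotopy equivalence $S^1\to S_*$. The set $T_*$ is convex: it consists of the functions $x^2y+Q(y)$ for which $Q'/y^2$ is a negative polynomial. The six sectors at the triple point lie in different regions, so Step 2 applies to $S_*^0\cup N_*$.

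It remains to check that every component of $S_*^0$ meets $N_*$. Functions having at least two non-real pairs with real values, counted with multiplicities, form a set of codimension 2, which does not separate $S_*$. So each component of $S^0_*$ has a boundary point in $S_*$ with exactly one such pair. The locked interval at this point contracts to $D_4^-$, and the deformation of Step 1 moves a neighborhood of this point into $N_*$.

By these three steps, $\pi_i(S)=0$ for $i\ge2$, and every loop in $S$ is freely homotopic to a power of the standard loop. So the winding number is an isomorphism $\pi_1(S)\to\Z$.
\end{proof}

\section{Strata of positive codimension}\label{all}

Now $f$ is again an arbitrary simple singularity.

\subsection{The universal covering of an open stratum}

By Theorem \ref{known} and Proposition \ref{opentype}, the universal covering $\tilde S$ of any open stratum $S$ is contractible. We number the real critical points over $\tilde S$. The components of the preimage of $S^0$ will be called {\em rooms}, and those of the preimage of $L$ {\em walls}. The rooms are contractible. If $L$ is empty, then $\tilde S=S$ is a single room.

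Suppose that $L$ is not empty. Any locked interval contracts to a point of type $D_{2k}^-$, and this point has the perturbation $x^2y-y^{2k-1}-\varepsilon y^3$. By Theorem \ref{known}(2), the standard loop around the latter lies in $S$. It transposes the two points of the locked pair and fixes all other real critical points. Its winding number is $\pm1$, so it represents a generator $\tau$ of $\pi_1(S)=\Z$.

Consequently, {\em the locked pair is the same pair $\{\delta_1,\delta_2\}$ at all points of all walls}, and $\tau$ acts on the numbering as its transposition. All other covering relations of the real order are covering relations of the whole order. So, by Lemma \ref{semi}, the real order has the following properties.

\smallskip
(i) It is constant on each room and on each wall.

(ii) Any relation that holds on a room holds on the adjacent walls.

(iii) Any covering relation of the real order on a wall, except the one between $\delta_1$ and $\delta_2$, holds on the adjacent rooms.
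\smallskip

Consider the graph whose vertices are the rooms and walls, and whose edges are the adjacencies. It is a tree, because $\tilde S$ is simply connected. The transformation $\tau$ preserves no room, since the components of $S^0$ are contractible. It preserves no wall, since it reverses the relation between $\delta_1$ and $\delta_2$. So $\tau$ is a translation along an {\em axis}. This axis lies in every non-empty subtree invariant under a non-zero power of $\tau$. It contains walls with $\delta_1\prec\delta_2$ and walls with $\delta_2\prec\delta_1$.

Choose a standard loop around a function whose non-real critical points have non-real values. The rooms and walls met by its preimage in $\tilde S$ form an invariant subtree. Therefore:

\smallskip
(iv) Each wall of the axis contains a function in which exactly one pair of non-real critical points has a real value, and these points are Morse.

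\subsection{Schemes}

A {\em scheme} is a partition of the set of real critical points into {\em blocks}. When we study fine strata, it also includes a linear order on the blocks, with ties allowed. A scheme is {\em admissible} at $\lambda\in S$ if some monotone $\rho$ contracts exactly its blocks and induces the prescribed order on them, if there is one.

By Lemma \ref{semi}, admissibility is an open condition. It holds if and only if such a function exists for the real order alone and no block contains a locked pair. Indeed, by Lemma \ref{lock}(d) no non-real point then lies between two points of one block, so the function extends strictly to the non-real points. By (i), admissibility is therefore constant on each room and on each wall.

\begin{lemma}\label{admiss}
For any scheme, all components of the subset of $\tilde S$ where it is admissible are contractible.
\end{lemma}

\begin{proof}
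Let $U_1$ be the union of all rooms and of the walls where the scheme is admissible. Let $U_2$ be the union of all rooms and of the other walls. These sets are open and cover $\tilde S$, and the components of $U_1\cap U_2$ are contractible. So $\tilde S$ is homotopy equivalent to the wedge of a graph and of all components of $U_1$ and $U_2$. Hence all these components are contractible. The set in question is open and closed in $U_1$.
\end{proof}

Let $\mathcal A$ be the space of pairs consisting of a point $\lambda\in S$ and a scheme admissible at it. Each component of $\mathcal A$ is the quotient of a contractible set from Lemma \ref{admiss} by its stabilizer in $\pi_1(S)$. Choosing $\rho$ continuously on $\mathcal A$, we get a map $c:\lambda\mapsto\lambda^\rho$. It sends each component of $\mathcal A$ into one stratum, or one fine stratum.

\begin{proposition}\label{asph}
Every stratum or fine stratum $\Sigma$ is contractible or homotopy equivalent to a circle. In the second case there are an open stratum $S$ with $L\neq\varnothing$, and a scheme admissible on all rooms and walls of its axis, whose contraction leads into $\Sigma$.
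\end{proposition}

\begin{proof}
Every real simple singularity has a totally real morsification, see \cite[\S2]{V}. Let $\hat\Sigma\to\Sigma$ be a connected component of the finite covering whose fiber over $\lambda$ consists of the choices of a totally real open stratum for each real critical point of $f_\lambda$. The corresponding small perturbations form a bundle over $\hat\Sigma$, with contractible fibers by Lemma \ref{totreal}. Take a section lying close to $\Sigma$. Its image lies in one open stratum $S$.

At the perturbation of $\lambda$ given by this section, take the real clusters as blocks; in the fine case order them by the values of $f_\lambda$. This scheme is admissible. Indeed, let $\rho'$ be equal to $f_\lambda(z)$ on the cluster of each real point $z$, and to the real part of the critical value on non-real points. By Lemma \ref{semi}(a), $\rho'$ contracts exactly the blocks. We obtain a map $j$ of $\hat\Sigma$ to a component $\mathcal A_0$ of $\mathcal A$.

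Linear interpolation from $\rho$ to $\rho'$ deforms $c\circ j$ into a map $\hat\Sigma\to\Sigma$ close to the covering projection. So $c\circ j$ is homotopic to this projection, and $j$ is injective on all homotopy groups. Hence $\Sigma$ is aspherical, and a subgroup of finite index in $\pi_1(\Sigma)$ embeds in $\pi_1(\mathcal A_0)\subset\Z$. The fundamental group of an aspherical manifold has no torsion, so $\pi_1(\Sigma)$ is trivial or infinite cyclic.

In the latter case $\pi_1(\mathcal A_0)\ne0$. Then the corresponding set from Lemma \ref{admiss} is invariant under a non-zero power of $\tau$, and so contains the axis.
\end{proof}

\subsection{Proof of Theorem \ref{fine}}

If a scheme is admissible on a wall with $\delta_1\prec\delta_2$, then its order puts the block of $\delta_1$ strictly below that of $\delta_2$. The axis contains walls of both kinds, so no ordered scheme is admissible on all of it. By Proposition \ref{asph}, every fine stratum is contractible. \hfill$\Box$

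\subsection{Proof of Theorem \ref{main}}

A standard loop has winding number $\pm1$. By Proposition \ref{asph}, it is therefore a homotopy equivalence onto the stratum containing it.

Conversely, let $\Sigma$ be non-contractible, and take the scheme given by Proposition \ref{asph}. The points $\delta_1$ and $\delta_2$ lie in different blocks. We first show that these blocks have no other elements.

Suppose that the block of $\delta_1$ has other elements. In a room of the axis the saddlepoints are incomparable, so $\delta_1$ is comparable with an extremum of its block. Say $m\prec\delta_1$, where $m$ is a minimum. By (ii), this relation holds on the adjacent walls of the axis. There the only real point that could lie between $m$ and $\delta_1$ is $\delta_2$, and this is excluded because blocks are convex. By (iii), the relation passes to the next rooms. So $m\prec\delta_1$ along the whole axis. Applying $\tau$, we get $m\prec\delta_2$ along the whole axis. On a wall with $\delta_2\prec\delta_1$ this contradicts the convexity of the block. The same argument applies to $\delta_2$.

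Now take a room $V$ of the axis whose adjacent walls $W,W'$ on the axis satisfy $\delta_1\prec\delta_2$ and $\delta_2\prec\delta_1$ respectively. Suppose that on $W$ some block lies between $\delta_1$ and $\delta_2$ in the order induced on blocks. The chain from $\delta_1$ to $\delta_2$ through this block is made of covering relations of the real order other than $\delta_1\prec\delta_2$. By (iii) and (ii), these relations hold on $V$ and on $W'$. Together with $\delta_2\prec\delta_1$ they form a cycle of blocks, which contradicts the admissibility on $W'$.

Choose $\lambda\in W$ as in (iv). By what we have just shown, there is a monotone $\rho_1$ that contracts the blocks and also the locked interval, which consists of four Morse points. Let $\rho$ contract only the blocks, and put $\rho_s=(1-s)\rho+s\rho_1$. The points $\lambda^{\rho_s}$ lie in $\Sigma$ for $s<1$. As $s\to1$, two saddlepoints and two non-real points merge into a point of type $D_4^-$, and all other critical points keep their types. So $\Sigma$ encircles the stratum of $\lambda^{\rho_1}$. \hfill$\Box$

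\subsection{Proof of Theorem \ref{count}}

By Theorem \ref{main}, we must list the strata with a point of type $D_4^-$. Splitting their other real critical points into real Morse points, we arrive at a stratum $T$ from Lemma \ref{triple}. So each of them is obtained from some $T$ by contracting blocks of Morse points. The order is constant on $T$, so each choice of blocks gives one stratum.

If nothing is contracted, we get the 5 and 7 open strata of Proposition \ref{opentype}. A block with several elements has index at most 1, so it contains a saddlepoint. Hence $m_0=1$, and there is only one such block. The possibilities can be read from the graphs in the proof of Lemma \ref{triple}.

\smallskip
$E_7$, passport $(2,1,0)$. The saddlepoint $BR'$ is comparable only with the minimum $B$. This gives one block of type $A_2$.

$E_8$, passport $(3,1,0)$. The saddlepoint $BC$ is comparable with the minima $B$ and $C$. This gives two blocks of type $A_2$ and one of type $A_3$.

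$E_7$, passport $(1,1,1)$, and $E_8$, passport $(2,1,1)$. The saddlepoint $RA$ is comparable with the minimum $A$ and with the maximum in the triangle $RAB$. In each case this gives two blocks of type $A_2$. The three points together do not form a convex set, since the triple point lies between the two extrema.
\smallskip

The remaining passports are obtained by the involution. For $E_7$ we get $1+2+1=4$ blocks of type $A_2$. For $E_8$ we get $2+2+2+2=8$ blocks of type $A_2$ and $2$ of type $A_3$.

The encircling strata are pairwise different. Indeed, $A_2$ and $A_3$ have only one totally real open stratum each. So an encircling stratum determines the passport of its totally real splitting, and also which extrema, numbered by their coordinate $y$, come from the non-Morse point. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AC} N.~A'Campo, {\em Le groupe de monodromie du d\'eploiement des singularit\'es isol\'ees de courbes planes I}, Math. Ann. 213 (1975), 1--32.

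\bibitem{AVG} V.I.~Arnold, S.M.~Gusein-Zade, A.N.~Varchenko, {\em Singularities of differentiable maps}, Vols. 1, 2, Birkh\"auser, 1985, 1988.

\bibitem{Be} D.~Bessis, {\em Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. 181 (2015), 809--904.

\bibitem{Ch} Yu.S.~Chislenko, {\em Decompositions of simple singularities of real functions}, Funct. Anal. Appl. 22:4 (1988), 297--310.

\bibitem{En} M.R.~Entov, {\em Number of components of the set of real morsifications of $D_\mu$ singularities}, Funct. Anal. Appl. 27:2 (1993), 151--154.

\bibitem{GZ} S.M.~Gusein-Zade, {\em Intersection matrices for certain singularities of functions of two variables}, Funct. Anal. Appl. 8:1 (1974), 10--13.

\bibitem{Lo0} E.~Looijenga, {\em The complement of the bifurcation variety of a simple singularity}, Invent. Math. 23 (1974), 105--116.

\bibitem{Lo} E.~Looijenga, {\em The discriminant of a real simple singularity}, Compositio Math. 37 (1978), 51--62.

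\bibitem{Mc} M.C.~McCord, {\em Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. 33 (1966), 465--474.

\bibitem{S15} V.D.~Sedykh, {\em On the topology of stable Lagrangian maps with singularities of types $A$ and $D$}, Izv. Math. 79:3 (2015), 581--622.

\bibitem{S18} V.D.~Sedykh, {\em Topology of singularities of a stable real caustic germ of type $E_6$}, Izv. Math. 82:3 (2018), 596--611.

\bibitem{S21} V.D.~Sedykh, {\em On a real caustic of type $E_6$}, Izv. Math. 85:2 (2021), 279--305.

\bibitem{S23} V.D.~Sedykh, {\em The topology of the complement to the caustic of a Lagrangian germ of type $E_6^\pm$}, Russian Math. Surveys 78:3 (2023), 569--571.

\bibitem{V} V.A.~Vassiliev, {\em Complements of caustics of real function singularities}, arXiv:2304.09824.

\bibitem{VJ} V.A.~Vassiliev, {\em Complements of caustics of the real $J_{10}$ singularities}, arXiv:2510.03883.

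\end{thebibliography}

\end{document}
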